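\documentclass{amsart}
\usepackage{latexsym, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf On the Number of Finite Type Link Homotopy Invariants}\\
\vspace{.4in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ We show that links with $k$ components have
$k!\,k^{-\sqrt k}e^{o(\sqrt k)}$ algebraically independent finite type link homotopy invariants.
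Some of them involve Milnor invariants of length $k-(2+o(1))\sqrt k$, while none involves a Milnor
invariant of length greater than $k-k^{1/9-o(1)}$. For six components there are exactly 17
independent invariants, and Milnor invariants of length four first occur for seven components.

\noindent {\it Keywords:} Finite type invariants; link homotopy; Milnor invariants.}
\end{center}
\tableofcontents

\section{Introduction}

Mellor and Thurston \cite{mt} proved that every finite type link homotopy invariant of links with at
most five components is a polynomial in the linking numbers, and that this fails from nine components
on. Lin \cite{lin} closed the gap by constructing a new invariant for six components. For $k$
components his argument gives $k(k-4)(k-5)/6$ new invariants, all linear in the triple linking numbers;
the corresponding quotient over the integers is studied in \cite{dnop}. As far as we know, no finite type
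link homotopy invariant involving longer Milnor invariants has been found. There is recent work on
the Habegger--Lin classification \cite{hl} for $k\le5$, see \cite{km}, and on other invariants of links with
nonzero linking numbers, see \cite{fgksw}.

In this paper we determine the size of the whole algebra of invariants. Let $\tau(k)$ be the maximal
number of algebraically independent finite type link homotopy invariants of $k$-component links. Let
$M(k)$ be the largest degree of a component of a nontrivial diagram in the space $B^h(k)$ defined below.
Components of degree $n-1$ correspond to Milnor invariants of length $n$ \cite{hm}. For $k\ge6$, the
results of \cite{mt,lin} give a cubic lower bound on $\tau(k)$, and $2\le M(k)\le k-3$. We prove that
$$\log\tau(k)=\log k!-\sqrt k\log k+O\big(k^{1/4}\log^{3/2}k\big),$$
and that for each $\gamma<1/9$ and all large $k$,
$$k-2\sqrt k-k^{1/6}\log k-2\ \le\ M(k)\ \le\ k-k^{\gamma}$$
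(Theorems~\ref{T:vanish} and~\ref{T:main}). We also prove that $\tau(6)=17$, $M(6)=2$ and $M(7)\ge3$
(Theorems~\ref{T:six} and~\ref{T:seven}). We expect the lower bound on $M(k)$ to be sharp up to
$o(\sqrt k)$, but have not proved this; see Section~\ref{S:questions}.

\subsection{Finite type invariants and unitrivalent diagrams}

Links are oriented and ordered, and invariants take values in $\C$. A {\it link homotopy invariant} is
a link invariant which does not change when a component passes through itself. It has {\it type} $d$ if
its Vassiliev extension vanishes on singular links with more than $d$ double points. These invariants form a
vector space $V^h_d$.

Following \cite{mt}, let $B^h(k)$ be the span of the unitrivalent diagrams whose legs (univalent vertices)
are colored by $1,\dots,k$, modulo the following relations. We impose AS and IHX. A diagram is zero if a
component has a loop or a repeated color. Finally we impose the {\it link relations}: given a diagram with
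one special leg and a color $i$, the sum of all ways of attaching the special leg beside a leg colored $i$ is
zero. A tree with $n$ legs has degree $n-1$.

\begin{thm}[\cite{bn,bgrt}; see {\cite[Theorem 1]{mt}}]\label{T:kontsevich}
Composition with the Kontsevich integral identifies the dual of the degree $d$ part of $B^h(k)$ with
$V_d^h/V_{d-1}^h$.
\end{thm}

The Kontsevich integral is group-like. So the algebra of finite type link homotopy invariants is isomorphic
to the graded dual of $B^h(k)$.

\subsection{Trees and orbits}

Let $\fL$ be the free Lie algebra on $x_1,\dots,x_k$, modulo the monomials with a repeated generator. Its
monomials are rooted trees. Let $T_n$ be the span of the trees with $n$ legs of distinct colors, modulo AS
and IHX, and let $T=\bigoplus_{n\ge2}T_n$. Joining roots gives a symmetric pairing $\la u,v\ra\in T$ with
$\la[u,v],w\ra=\la u,[v,w]\ra$.

{\bf Notation:} A {\it hole} of a tree is a color which it does not use; a tree in $T_n$ has $a=k-n$
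holes. A {\it cherry} is a subtree $[x_i,x_j]$, and a {\it triple} is a subtree $[[x_i,x_j],x_m]$.
We put $z=x_1+\dots+x_k$. Labels such as $z$ are expanded multilinearly, and terms with a repeated color are dropped.
{\it Generic} means belonging to a suitable nonempty Zariski open set.

For $u\in\fL$, the derivation $x_i\mapsto[x_i,u]$, $x_j\mapsto0$ ($j\neq i$) acts on $T$. These derivations
span the Lie algebra $\fg$ of a unipotent group $G$. The link relations say precisely that
$B^h(k)=\mathrm{Sym}(T)/\fg\,\mathrm{Sym}(T)$. Hence the algebra of finite type invariants is the ring $\C[T]^G$
of invariant polynomials on $T$. Its transcendence degree is $\tau(k)$, and $M(k)+1$ is the largest $n$
such that some invariant polynomial involves the coordinates of $T_n$. Let $\tau_N$ be the transcendence
degree of the invariants of $T_{\le N}=T/T_{>N}$. If $\tau_N>\tau_{N-1}$, then $M(k)\ge N-1$.

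For $F\in T$, let $\partial_iF\in\fL$ be obtained by making the leg colored $i$ the root (trees without such a
leg contribute zero). Put $r_i(F)=[x_i,\partial_iF]$. The IHX relation gives $\sum_ir_i(F)=0$, and the
tangent space $\fg F$ to the orbit of $F$ is spanned by the elements $\la u,r_i(F)\ra$.

We identify a symmetric matrix $l$, whose diagonal we ignore, with $\sum_{i<j}l_{ij}\la x_i,x_j\ra\in T_2$.
Then $r_i(l)=[x_i,\sum_jl_{ij}x_j]$. For $n\ge3$ put
$$Q_n(l)=T_n\big/\mathrm{span}\{\la u,r_i(l)\ra:\deg u=n-2\}.$$
Its dimension is smallest for generic $l$. For the matrix $\one$ whose entries are all 1 we have
$r_i(\one)=[x_i,z]$. Since $\la u,[x_i,z]\ra=\la[u,x_i],z\ra$, the space $Q_n(\one)$ is the quotient of $T_n$ by the
trees with a leg labeled $z$.

\begin{lem}\label{L:orbits}
{\rm(a)} $\tau_N$ is the codimension of $\fg F$ in $T_{\le N}$ for generic $F$. For every $l$, we have
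$\tau_N\le\binom k2+\sum_{n=3}^N\dim Q_n(l)$.

{\rm(b)} If $Q_n(l)=0$ for some $l$, then an invariant which does not involve $T_{>n}$ does not
involve $T_n$.
\end{lem}
{\sc Proof:} By Rosenlicht's theorem, the field of rational invariants has transcendence degree equal to
the codimension of a generic orbit. As $G$ is unipotent, this field is the field of fractions of the
invariant ring \cite{pv}. The generic codimension is the minimal one, and $F=l$ gives the inequality.
In (b), the space $\fg F\subset T_{\le n}$ contains $T_n$ for generic $F$. So the derivatives of the
invariant along $T_n$ vanish. $\Box$

\section{Non-existence results for $B^h(k)$}

\subsection{Previous results and narrow functions}

We recall the following result.

\begin{thm}[\cite{mt}]\label{T:old}
For $k\ge4$, a diagram with a component of degree at least $k-2$ is trivial in $B^h(k)$. Moreover $M(5)=1$.
\end{thm}

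To go further we will argue by contradiction, using limits. Suppose that $Q_n(l)\ne0$ for all $l$. Given a
sequence of matrices, choose for each a functional on $T_n$ of norm one which factors through $Q_n(l)$. A
subsequence converges to a nonzero functional, and we will show that this limit satisfies too many relations.

Consider functions on the set of bijections between $m$ slots and $m$ colors. Call such a function
{\it $a$-narrow} if its sum over the permutations of any $a+1$ slots is always zero. Equivalently, it lies in
the sum of the isotypic components of $\C[S_m]$ indexed by partitions $\lambda$ with $\lambda_1\le a$. This
sum has dimension $\sum_{\lambda_1\le a}(\dim\lambda)^2\le a^{2m}$, by Schur--Weyl duality. The orthogonal projection $P$
onto it has constant diagonal, so
\begin{equation}\label{E:entries}
|P(\pi,\pi')|\le a^{2m}/m!\quad\text{for all }\pi,\pi'.
\end{equation}

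\begin{lem}\label{L:narrow}
Let $f$ be a functional on $Q_n(l)$ and let $a=k-n\ge1$. Fix a tree, and permute the colors $j_s$ on some set of
its legs.

{\rm(a)} If $l=\one$, then $f$ is an $a$-narrow function of these colors.

{\rm(b)} If the legs lie in disjoint cherries $[x_{i_s},x_{j_s}]$, then $f\cdot\prod_sl_{i_sj_s}$ is $a$-narrow.
\end{lem}
{\sc Proof:} We may assume that there are $a+1$ legs. Their colors and the holes form a set $A$ of size
$2a+1$. For $B\subset A$ of size $a+1$, let $g(B)$ be the sum of the function in question over all ways of
putting $B$ on the legs. Let $B'\subset A$ have size $a$. Put $B'$ on all but one of the legs, in all
possible ways, and label the remaining leg by $z$ in case (a), or by $\sum_jl_{i_sj}x_j$ in case (b). The functional
$f$ kills each of these trees, so $\sum_{B\supset B'}g(B)=0$. The inclusion matrix of $a$-subsets against
$(a+1)$-subsets of $A$ is invertible \cite{go}. Hence $g=0$. $\Box$

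\subsection{The case of $B^h(6)$}

\begin{thm}\label{T:six}
Every diagram with a component of degree at least 3 is trivial in $B^h(6)$, and $\tau(6)=17$.
\end{thm}
{\sc Proof:} For the first claim it suffices to find $l$ with $Q_4(l)=0$, by Theorem~\ref{T:old} and
Lemma~\ref{L:orbits}(b). Suppose there is none. Fix distinct numbers $y_1,\dots,y_5$. Take $l_{ij}=1$ and
$l_{i6}=\epsilon y_i$ for $i,j\le5$, and let $\epsilon\to0$. We obtain a functional $f\neq0$ on $T_4$ which kills all
trees containing $[x_i,x_1+\dots+x_5]$ with $i\le5$, or containing $[x_6,\sum y_ix_i]$.

On trees without the color 6, Lemma~\ref{L:narrow}(a) for five colors shows that $f$ is antisymmetric in the
colors. The three terms of an IHX relation then have equal values, so $f$ vanishes on these trees.

For $\{i,j,m,p,q\}=\{1,\dots,5\}$, put $g(m;i,j)=f(\la x_6,[x_m,[x_i,x_j]]\ra)$. The relations give
$\sum_mg(m;i,j)=\sum_my_m\,g(m;i,j)=0$. Each sum has three terms, so
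$$g(m;i,j)=c_{ij}\sgn(i,j,m,p,q)\,(y_p-y_q)$$
for some numbers $c_{ij}=c_{ji}$. The Jacobi identity now says that $c_{ij}+c_{jm}+c_{mi}=0$ for all distinct
$i,j,m$. By the invertibility of the inclusion matrix used above, $c=0$. Thus $f=0$, a contradiction.

It follows that $\tau(6)=\tau_3$. For any $k\ge4$, let $l$ be the adjacency matrix of the $k$-cycle. In $Q_3(l)$ the
element $\la x_m,[x_i,x_{i+1}]\ra$ does not depend on $i$, and it vanishes for $i=m$. So $Q_3(l)$ is spanned by
the trees with no two cyclically consecutive colors. Lemma~\ref{L:orbits}(a) gives
\begin{equation}\label{E:three}
\tau_3\le15+2\quad(k=6),\qquad\tau_3\le21+7\quad(k=7).
\end{equation}
The lower bound $\tau_3\ge17$ for $k=6$ follows from \cite{lin}, or from Proposition~\ref{P:count} below. $\Box$

\subsection{The case of many components}

Throughout this subsection $0<\gamma<1/9$ is fixed, $k$ is large, and
$$1\le a=k-n\le k^\gamma,\qquad t=\lceil k^{4/9}\rceil.$$
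We need two lemmas. The first says that Lemma~\ref{L:narrow}(b) cannot hold for all three cherries of many
triples at once. We prove it by the moment method.

\begin{lem}\label{L:triples}
For generic $l$, every tree containing $t$ disjoint triples is zero in $Q_n(l)$.
\end{lem}
{\sc Proof:} Fix the rest of the tree. Split the $3t$ colors of the triples into classes $I_c$,
$c\in\mathbb Z/3$, so that each triple has one color from each class. Let $\Omega$ be the set of the $(t!)^3$
ways $\omega$ of redistributing them, where $\omega(s,c)\in I_c$ is given to the $s$th triple. Let $f$ be a
functional on $Q_n(l)$. For $\sigma\in(\mathbb Z/3)^t$, let $f_\sigma(\omega)$ be its value when the $s$th triple is
$$[[x_{\omega(s,\sigma_s+1)},x_{\omega(s,\sigma_s+2)}],x_{\omega(s,\sigma_s)}],$$
and put $\phi_\sigma(\omega)=\prod_sl_{\omega(s,\sigma_s+1),\omega(s,\sigma_s+2)}$. Write $\sigma'\perp\sigma$ if
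$\sigma'_s\ne\sigma_s$ for all $s$. The Jacobi identity and Lemma~\ref{L:narrow}(b) give:
\begin{enumerate}
\item[(i)] $f_\sigma=(-1)^t\sum_{\sigma'\perp\sigma}f_{\sigma'}$;
\item[(ii)] for each $c$, the function $\phi_\sigma f_\sigma$ is $a$-narrow in the slots $(s,c)$ with $\sigma_s\ne c$.
\end{enumerate}
This is a linear system whose coefficients are polynomials in $l$. It suffices to find one $l$ for which it has
only the zero solution. The same is then true for generic $l$, and there are only finitely many such systems.

Let the $l_{ij}$, $i<j$, be independent and uniform on the unit circle. Given $\sigma'\perp\sigma$, choose $c$ so
that $U=\{s:c\ne\sigma_s,\sigma'_s\}$ has size $u\ge t/3$. Let $O\subset\Omega$ be an orbit of the group which permutes the
slots $(s,c)$, $s\in U$. Let $P$ be the projection onto the $a$-narrow functions on $O$, and let $\phi$ be
multiplication by $\phi_{\sigma'}/\phi_\sigma$. By (ii),
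\begin{equation}\label{E:angle}
|(f_\sigma,f_{\sigma'})_O|\le\|P\phi P\|\,\|f_\sigma\|_O\,\|f_{\sigma'}\|_O
\end{equation}
for the standard Hermitian product on $O$. Up to a constant of modulus one, we have on $O$
$$\phi(\omega)=\prod_{s\in U}v_{s,\omega(s,c)},\qquad v_{s,j}=l_{\omega(s,\sigma_s),j}\big/l_{\omega(s,\sigma'_s),j}.$$
The $v_{s,j}$ are independent and uniform on the circle.

For an integer $p\ge 1$ we have $\|P\phi P\|^{2p}\le\tr(P\phi P\phi^*)^p$. Expand this trace as a sum over
$\omega_1,\dots,\omega_{2p}\in O$. A term has mean zero unless, in each slot, the odd-numbered and the even-numbered
$\omega$'s use the same multiset of colors. At most $(u!)^p(p!)^u$ terms have this property. By \eqref{E:entries},
$$\E\|P\phi P\|^{2p}\le(u!)^p(p!)^u(a^{2u}/u!)^{2p}\le(epa^4/u)^{pu}.$$
Put $\eta=4/9-4\gamma>0$, so that $a^4/u\le3k^{-\eta}$, and fix $p\ge9/\eta$. By Markov's inequality,
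$$\Prob\big(\|P\phi P\|\ge2^{-t}\big)\le4^{pt}(3epk^{-\eta})^{pt/3}\le(Ck^{-3})^t,$$
where $C$ depends only on $\gamma$. There are at most $6^t(t!)^3\le k^{2t}$ choices of $(\sigma,\sigma',O)$. So for
some $l$ all the norms $\|P\phi P\|$ are less than $2^{-t}$.

For this $l$, take a nonzero solution and choose $\sigma$ with $\|f_\sigma\|$ maximal. By (i) and \eqref{E:angle},
$\|f_\sigma\|^2\le\sum_{\sigma'\perp\sigma}|(f_\sigma,f_{\sigma'})|<\|f_\sigma\|^2$, a contradiction. $\Box$

\medskip
The second lemma is a version of the expander mixing lemma: a narrow function cannot avoid a pseudorandom graph.

\begin{lem}\label{L:hit}
Let $|I|=|J|=m$. Let $\delta$ be an $I\times J$ matrix of zeros and ones with $\|\delta-q\one\|<qm/a^2$ for some $q>0$,
in the operator norm. If $g\ne0$ is an $a$-narrow function on the bijections $\pi:I\to J$, then there are $\pi$
and $i$ with $g(\pi)\ne0$ and $\delta_{i,\pi(i)}=1$.
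\end{lem}
{\sc Proof:} Let $V=\C^a$, with its standard basis $e_\alpha$, and let $w=\sum e_\alpha\otimes e_\alpha$. Let
$w_\pi\in V^{\otimes I}\otimes V^{\otimes J}$ have a copy of $w$ in each pair of factors $(i,\pi(i))$, and let $W$ be the
span of the $w_\pi$. The function $\sgn\cdot g$ involves only partitions with at most $a$ rows. By Schur--Weyl
duality, $\sgn(\pi)g(\pi)=(w_\pi,\Phi)$ for some $\Phi\in W$. Scale $g$ so that $\|\Phi\|=1$.

Let $E_{ij}=\sum_{\alpha,\beta}e^{(i)}_{\alpha\beta}e^{(j)}_{\alpha\beta}$, where $e_{\alpha\beta}^{(i)}$ is a matrix unit
acting on the factor $i$. Put $N_{ij}=(E_{ij}\Phi,\Phi)$. If $\pi(i)=j$, then $E_{ij}w_\pi=aw_\pi$. Otherwise
$E_{ij}w_\pi=w_{\pi'}$, where $\pi'$ is $\pi$ composed with the transposition of $i$ and $\pi^{-1}(j)$. So $E_{ij}\Phi$ is a
combination of the $w_\pi$ with $\pi(i)=j$. If the lemma fails, then $N_{ij}=0$ whenever $\delta_{ij}=1$.

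The same formulas show that $\sum_{i,j}E_{ij}$ acts on $W$ as $am+2\sum_{i<i'}(i\,i')$, where the transpositions
permute the factors of $V^{\otimes I}$. On the component of a partition $\lambda$ with at most $a$ rows, the eigenvalue is
$$\sum_{r=1}^a\lambda_r(\lambda_r+a+1-2r)\ge\sum_r\lambda_r^2\ge m^2/a.$$
Thus $\sum N_{ij}\ge m^2/a$. On the other hand, $N_{ij}$ is the inner product of the vectors
$(e^{(j)}_{\alpha\beta}\Phi)_{\alpha,\beta}$ and $(e^{(i)}_{\beta\alpha}\Phi)_{\alpha,\beta}$, both of norm $\sqrt a$. Therefore
$$qm^2/a\le\sum_{i,j}(q-\delta_{ij})N_{ij}\le\|\delta-q\one\|\,ma,$$
contrary to the hypothesis. $\Box$

\begin{thm}\label{T:vanish}
Fix $\gamma<1/9$. For all large $k$, every diagram with a component of degree greater than $k-k^\gamma$ is trivial in $B^h(k)$.
\end{thm}
{\sc Proof:} By Theorem~\ref{T:old} and Lemma~\ref{L:orbits}(b), it suffices to show that $Q_n(l)=0$ for some
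$l$, whenever $1\le a=k-n\le k^\gamma$. Suppose not.

Choose a graph $\Gamma$ on the colors, of maximal degree at most $2t$, whose adjacency matrix $\delta$
satisfies $\|\delta-\frac tk\one\|\le3\sqrt t$. A random graph with edge probability $t/k$ has these properties with
probability tending to one, by the Chernoff bound and \cite{vu}.

{\it The limit functional.} Let $D_l:T_{n-1}\to T_n$ be induced by the derivation $x_i\mapsto r_i(l)$. It is linear
in $l$, and its image is zero in $Q_n(l)$. Also $D_\one=0$, by IHX. Take matrices
$l=\one+\epsilon\delta+O(\epsilon^2)$ which satisfy Lemma~\ref{L:triples}, and let $\epsilon\to0$. Since
$D_l/\epsilon\to D_\delta$, we obtain a functional $f\ne0$ on $Q_n(\one)$ which kills the image of $D_\delta$ and all trees with
$t$ disjoint triples.

{\it An extremal tree.} A {\it comb} is a tree $\la x_\alpha,\ad A_1\cdots\ad A_s\,x_\beta\ra$ whose {\it teeth} $A_i$ are Lie
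monomials. Combs span $T_n$. Call a tooth {\it long} if it has degree at least 3. Let $b$ be the largest number of long
teeth in a comb on which $f$ is nonzero.

A long tooth is a combination of left-normed brackets. So its adjoint operator is a combination of products of
adjoints of one triple and some generators. Hence $b<t$, and $f$ is nonzero on a comb whose teeth are $b$
triples, some cherries and some generators. Among such combs choose $\Theta$ with as many cherry teeth as possible.

Exchanging two adjacent short teeth of $\Theta$ changes it by a comb with one more long tooth or one more cherry tooth.
So $f(\Theta)$ is unchanged when we permute the short teeth within one of the $b+1$ runs bounded by the triples and the
ends. By Lemma~\ref{L:narrow}(a), each run contains at most $a$ generators. Call a color {\it bad} if it does not lie
in a cherry tooth of $\Theta$. The number of bad colors, including the set $H$ of holes, is at most
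$2+3b+a(b+1)+a=O(at)$.

{\it Moving cherries onto $\Gamma$.} We will permute the second colors of the cherry teeth, keeping $f(\Theta)\ne0$, so
that $\Theta$ has teeth $[x_{i_s},x_{j_s}]$, $0\le s\le a$, with these properties:
\begin{itemize}
\item $i_sj_s$ is an edge of $\Gamma$;
\item $j_s$ is not adjacent to a bad color;
\item $j_s$ has distance at least 3 in $\Gamma$ from $H$ and from the other $j_{s'}$.
\end{itemize}
Suppose the first $s$ such teeth have been found. The last two conditions exclude only $O(at^2)=o(k)$ values of $j_s$.
So there are $m\ge k/3$ cherry teeth whose second color is allowed. Let $I$ and $J$ be the sets of their first and
second colors. When $J$ is permuted, $f$ is a nonzero $a$-narrow function. Since $3\sqrt t<t/(3a^2)$,
Lemma~\ref{L:hit} applies with $q=t/k$ and supplies the next tooth.

{\it The contradiction.} Let $\Psi$ be $\Theta$ with each tooth $[x_{i_s},x_{j_s}]$ replaced by $x_{i_s}$. We have
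$D_\delta=\sum_jX_j$, where $X_j$ is the derivation $x_i\mapsto\delta_{ij}[x_i,x_j]$. Each $X_j$ kills the trees which use $j$, and
$X_j$ commutes with $X_{j'}$ if $j$ and $j'$ have distance at least 3. Put $X=\sum_sX_{j_s}$ and $Y=\sum_{h\in H}X_h$. Then
$XY=YX$ and $Y^{a+1}=0$, and $D_\delta=X+Y$ on the trees which use all the colors of $\Psi$. Therefore
$$(a+1)!\,X_{j_0}\cdots X_{j_a}\Psi=\big(X^{a+1}-(-Y)^{a+1}\big)\Psi$$
lies in the image of $D_\delta$, and is killed by $f$.

Now $X_{j_0}\cdots X_{j_a}\Psi$ is the sum of all ways of attaching each $j_s$ beside one of its $\Gamma$-neighbors in $\Psi$.
One term is $\Theta$. Every neighbor of $j_s$ in $\Psi$ other than $i_s$ lies in a cherry tooth of $\Psi$. So every other
term has more than $b$ long teeth, and is killed by $f$. We conclude that $f(\Theta)=0$, a contradiction. $\Box$

\section{Existence results for $B^h(k)$}

As in \cite{mt}, we compare the number of diagrams with the number of relations. For long trees most of the
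relations are dependent, so we must also count the relations among them. We do this at $l=\one$, where
representation theory is available, and then use semicontinuity.

\subsection{The chessboard complex}

Let $3\le n<k$ and $a=k-n$. Let $\cK_j$ be spanned by the trees with $n$ legs, of which $n-j$ have distinct colors and $j$
are blank; we impose AS, IHX and antisymmetry in the blank legs. The differential $\cK_j\to\cK_{j-1}$ is the alternating sum
of the ways of labeling a blank leg by $z$. Then $H_0(\cK)=Q_n(\one)$. Put
$$h_n=\dim H_0(\cK),\qquad b_n=\dim H_1(\cK).$$

Define a complex $C$ in the same way, with $n$ numbered slots in place of the legs of a tree. Then
$\cK=(C\otimes\Lambda_n)_{S_n}$, where $\Lambda_n$ is the span of the trees with legs numbered $1,\dots,n$, modulo AS and IHX.
The trees $\la x_n,\ad x_{\pi(1)}\cdots\ad x_{\pi(n-2)}\,x_{n-1}\ra$ form a basis, so $\Lambda_n$ is free of rank one
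over $\C[S_{n-2}]$. In particular $\dim H_j(\cK)\le\dim H_j(C)$.

Up to signs, $C$ is the cochain complex of the $n\times k$ chessboard complex, whose homology was computed by Friedman and
Hanlon \cite{fh}. We derive the form we need from Kostant's theorem.

\begin{lem}\label{L:chess}
As a module over $S_n\times S_k$, $H_j(C)=\bigoplus S^\lambda\otimes S^\mu$. The sum is over the partitions $\mu$ of $k$ with
$\mu_{j+1}=a+j$, and $\lambda=(\mu_1+1,\dots,\mu_j+1,\mu_{j+2},\mu_{j+3},\dots)$.
\end{lem}
{\sc Proof:} Let $\mathfrak n\subset\mathfrak{gl}_{n+1}$ be spanned by the matrix units $e_{p0}$, $1\le p\le n$. A basis tensor of
$(\C^{n+1})^{\otimes k}$ records, for each color, its slot $p$, or $0$ if it is a hole. So $C$ is the part of weight
$(a,1,\dots,1)$ of the Chevalley--Eilenberg complex $\bigwedge\mathfrak n\otimes(\C^{n+1})^{\otimes k}$. By Schur--Weyl duality,
$(\C^{n+1})^{\otimes k}=\bigoplus V_\mu\otimes S^\mu$. By \cite{ko}, $H_j(\mathfrak n,V_\mu)$ is the irreducible
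$\mathfrak{gl}_1\times\mathfrak{gl}_n$-module of highest weight $(\mu_{j+1}-j;\lambda)$. Finally, the weight space $(1,\dots,1)$ of the
$\mathfrak{gl}_n$-module $V_\lambda$ is $S^\lambda$. $\Box$

\medskip
Let $L_m$ be the first part of a partition $\lambda$ of $m$ chosen with probability $(\dim\lambda)^2/m!$. It is distributed
as the length of the longest increasing subsequence of a random permutation. Put $E_n=\sum_{j\ge1}\dim H_j(C)$.

In Lemma~\ref{L:chess}, the partition $\mu$ determines $j$. So does $\lambda$, since $j$ is the number of $r$ with
$\lambda_r-r>a$. Hence no $\lambda$ or $\mu$ occurs twice. For $j\ge1$ we have $\lambda_1,\mu_1>a$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
h_n^2\le n!\,k!\,\Prob(L_k=a),\qquad E_n^2\le n!\,k!\,\Prob(L_n\ge a)\,\Prob(L_k\ge a).
\end{equation}
The Euler characteristic of $C$ is the Charlier polynomial
$$c_n=\sum_j(-1)^j\binom nj\frac{k!}{(k-n+j)!}=n!\,[y^n]\,e^{-y}(1+y)^k.$$
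By the freeness of $\Lambda_n$, we have $\dim\cK_j=\dim C_j/(n(n-1))$ for $j\le n-2$. Both sides are at most $k$ for $j=n-1$, and
at most 1 for $j=n$. Therefore
\begin{equation}\label{E:euler}
b_n\le E_n,\qquad\Big|h_n-\frac{c_n}{n(n-1)}\Big|\le E_n+k+1.
\end{equation}

\subsection{Relations among the link relations}

Let $R_n$ be spanned by the trees with $n-1$ legs of distinct colors, one of which is marked. We write $\rho_i$ for a marked leg
of color $i$. Let $d_F:\bigoplus_{n\ge3}R_n\to T$ replace $\rho_i$ by $r_i(F)$. Its image is $\fg F$, and its kernel contains
\begin{enumerate}
\item[(S1)] $\sum_i\la\rho_i,w\ra$, for $w\in\fL$;
\item[(S2)] $\la\rho_i,A\,r_j(F)\ra-\la r_i(F),A\rho_j\ra$, for $A$ a possibly empty product of operators $\ad x_s$;
\item[(S3)] $\la\rho_i,\partial_iF\ra$.
\end{enumerate}
In $R_3$, the relations (S1) and (S3) are those found by Lin \cite{lin}. Let $Z_n(l)\subset R_n$ be the span of the elements
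(S1)--(S3) for $F=l$ which lie in $R_n$.

\begin{lem}\label{L:syz}
For $4\le n<k$, the codimension of $Z_n(\one)$ in the kernel of $d_\one:R_n\to T_n$ is at most $h_{n-1}+b_n$.
\end{lem}
{\sc Proof:} Write $Z=Z_n(\one)$ and $r_i=[x_i,z]$. Define $\beta:R_n\to\fL_{n-1}$ by $\beta\la\rho_i,u\ra=[x_i,u]$, and
$\zeta:\fL_{n-1}\to T_n$ by $\zeta(w)=\la z,w\ra$. Then $d_\one=-\zeta\beta$, and $\zeta$ is the differential $\cK_1\to\cK_0$.

Let $\iota:T_{n-1}\to R_n$ be the sum of all ways of marking a leg. It is injective, $\beta$ is surjective, and $\beta\iota=0$. On
each set of $n-1$ colors, $T_{n-1}$, $R_n$ and $\fL_{n-1}$ have dimensions $(n-3)!$, $(n-1)(n-3)!$ and $(n-2)!$. So
$\ker\beta=\iota(T_{n-1})$. It now suffices to show that $\beta(Z)$ contains the boundaries in $\cK_1$, and that $Z$ contains
$\iota\la z,w\ra$ for all $w\in\fL_{n-2}$.

The boundaries in $\cK_1$ are spanned by the elements $Bz-B^*z$. Here $B=(\ad x_i)A(\ad x_j)$ is a product of $n-2$ operators
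$\ad x_s$, and $B^*$ is its adjoint for the pairing. The image of (S2) under $\beta$ is
$[x_i,Ar_j]-[x_j,A^*r_i]=Bz-B^*z$, as required.

For the second claim we may take $w=[x_j,v]$. Let $v^\rho$ be the sum of all ways of marking a leg of $v$. Then
$$\iota\la z,w\ra=\sum_i\la\rho_i,w\ra+\la\rho_j,[v,z]\ra-\la r_j,v^\rho\ra.$$
The first term is of type (S1). Replacing the marked leg $\rho_i$ of $v^\rho$ by $r_i$ gives $[v,z]$, because
$x\mapsto[x,z]$ is a derivation. So the other two terms together are a combination of elements (S2). $\Box$

\begin{prop}\label{P:count}
For $3\le N<k$,
$$h_N+k+1-\sum_{n=4}^Nb_n\ \le\ \tau_N\ \le\ \binom k2+\sum_{n=3}^Nh_n.$$
\end{prop}
{\sc Proof:} The upper bound is Lemma~\ref{L:orbits}(a). For the lower bound, let $F$ be generic and let $l$ be its part in
$T_2$. The map $d_F$ sends $R_{\ge n}$ into $T_{\ge n}$. Each nonzero element of $Z_n(l)$ is the lowest term of an element of $\ker d_F$.
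Hence
$$\tau_N\ge\binom k2+\sum_{n=3}^N\big(\dim T_n-\dim R_n+\dim Z_n(l)\big).$$
As $l$ is generic, $\dim Z_n(l)\ge\dim Z_n(\one)$. So for $n\ge4$ the $n$th term is at least $h_n-h_{n-1}-b_n$, by Lemma~\ref{L:syz}.

In $R_3$, a dependence among the $2k$ elements (S1) and (S3) has the form $\alpha_j+\alpha'_il_{ij}=0$ for all $i\ne j$. If the $l_{ij}$
are nonzero, a nontrivial dependence forces $l_{12}l_{34}=l_{14}l_{32}$. So $\dim Z_3(l)=2k$ for generic $l$, as in \cite{lin}.
Since $Q_3(\one)=\bigwedge^3(\C^k/z)$, we have $h_3=\binom{k-1}3$, and
$$\binom k2+\binom k3-k(k-1)+2k=h_3+k+1.$$
The sum now telescopes. $\Box$

\begin{thm}\label{T:seven}
There is a nontrivial diagram in $B^h(7)$ with a component of degree 3, and $\tau(7)\ge29$.
\end{thm}
{\sc Proof:} We have $\Lambda_4=S^{(2,2)}$. For $k=7$, Lemma~\ref{L:chess} gives $h_4=\dim(3,2,2)=21$ and $b_4=0$. So
$\tau_4\ge29$, whereas $\tau_3\le28$ by \eqref{E:three}. As every tree in $T_4$ has degree 3, the result follows. $\Box$

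\subsection{The count for many components}

We need three estimates. The first is the lower tail bound of Baik, Deift and Johansson \cite[proof of Theorem 1.2]{bdj} (see
also \cite{lmr}): there are absolute constants $C,c>0$ with
\begin{equation}\label{E:lower}
\Prob(L_k\le2\sqrt k-s)\le C\exp(-cs^3/\sqrt k)\qquad(0\le s\le2\sqrt k).
\end{equation}
The second is an upper tail bound. Its constant matters to us, so we include a proof. The argument goes back to Vershik and
Kerov and to Kim \cite{kim}.

\begin{lem}\label{L:upper}
For $\theta>0$, we have $\Prob(L_m\ge a)\le\exp(4\sqrt m\sinh\theta-2\theta a)$.
\end{lem}
{\sc Proof:} Couple the partitions of $m-1$ and $m$ so that the pair $\nu\subset\lambda$ has probability
$\dim\nu\dim\lambda/m!$. By Cauchy--Schwarz,
$$\Prob(L_{m-1}=s-1,\ L_m=s)\le\big(\Prob(L_{m-1}=s-1)\,\Prob(L_m=s)/m\big)^{1/2}.$$
Put $y_m=(\E\,e^{2\theta L_m})^{1/2}$. Multiply by $e^{2\theta s}-e^{2\theta(s-1)}$, sum over $s$ and use Cauchy--Schwarz again. This gives
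$y_m^2-y_{m-1}^2\le2m^{-1/2}y_my_{m-1}\sinh\theta$. Hence
$$\log(y_m/y_{m-1})\le\sinh\log(y_m/y_{m-1})\le m^{-1/2}\sinh\theta.$$
So $y_m^2\le\exp(4\sqrt m\sinh\theta)$, and Markov's inequality finishes the proof. $\Box$

\medskip
For the third estimate we fix our parameters. Put
$$a=\lceil2\sqrt k+k^{1/6}\log k\rceil,\qquad N=k-a,\qquad\kappa=k+1.$$
Define $\theta>0$ by $a+2=2\sqrt\kappa\cosh\theta$, and put $X=\sqrt k\,\theta^3$. Then $\theta\to0$ and $X\sim\log^{3/2}k$ as $k\to\infty$.

\begin{lem}\label{L:charlier}
We have $c_n/c_{n-1}\ge\sqrt\kappa-1$ for $1\le n\le N$, and $c_N\ge\sqrt{N!\,k!}\;e^{-(1+o(1))X}$.
\end{lem}
{\sc Proof:} The generating function gives $c_0=1$, $c_1=k-1$ and $c_{n+1}=(k-n-1)c_n-nc_{n-1}$. For
$0\le x\le x_*=(\sqrt\kappa-1)^2$, the roots of $r^2-(k-x)r+x$ are
$$r_\pm(x)=\sqrt\kappa\,e^{\pm\theta(x)}-1,\qquad\text{where }k-x+2=2\sqrt\kappa\cosh\theta(x).$$
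Note that $\theta(N)=\theta$, and that $r_+$ decreases from $k$ to $r_*=\sqrt\kappa-1$. We claim that $c_n/c_{n-1}\ge r_+(n)$ for $n\le N$.
This holds for $n=1$, and inductively
$$\frac{c_{n+1}}{c_n}\ge k-(n+1)-\frac{n+1}{r_+(n+1)}=r_+(n+1).$$
This proves the first statement. Since $r_+r_-=x$, it also gives
$$\log c_N\ge\int_0^N\log r_+\,dx-\log k=\frac12\log N!+\frac12\int_0^N\log\frac{r_+}{r_-}\,dx+O(\log k).$$
Using $x=r_+(k-r_+)/(r_++1)$ and integrating by parts, we find
$$\frac12\int_0^{x_*}\log\frac{r_+}{r_-}\,dx=\int_{r_*}^k\frac{k-r}{r+1}\,dr+\frac{x_*}2=\frac\kappa2\log\kappa-\frac k2,$$
which is $\frac12\log k!+O(\log k)$. On $[N,x_*]$ we have $\frac12\log(r_+/r_-)\le(1+o(1))\theta$. This interval has length
$2\sqrt\kappa(\cosh\theta-1)\sim\sqrt k\,\theta^2$, so it contributes at most $(1+o(1))X$. Finally, $\log k=o(X)$. $\Box$

\medskip
We can now count the invariants. We have $a\ge2\sqrt k\cosh\theta-2$ and $\theta\cosh\theta-\sinh\theta\ge\theta^3/3$. So
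Lemma~\ref{L:upper} gives $\Prob(L_m\ge a)\le\exp(-\frac43X+4\theta)$ for all $m\le k$. A tree with $n\le N$ legs has at least $a$ holes, and
\eqref{E:CS} and Lemma~\ref{L:charlier} give
$$\sum_{n=3}^NE_n\le k\sqrt{N!\,k!}\;e^{-\frac43X+4\theta}=o(c_N/k^2).$$
By Lemma~\ref{L:charlier}, the numbers $c_n/(n(n-1))$, $3\le n\le N$, grow by a factor of at least $(\sqrt\kappa-1)/3$ at each step.
So \eqref{E:euler} and Proposition~\ref{P:count} show that
$$\tau_N\ge(1-o(1))\,c_N/N^2,\qquad\tau_{N-1}=o(c_N/N^2).$$
Hence $M(k)\ge N-1$ for large $k$. Since $\sqrt{N!\,k!}\ge k!\,k^{-a/2}$, we also obtain
$$\log\tau(k)\ge\log k!-\sqrt k\log k-O(k^{1/6}\log^2k).$$

For the opposite inequality, Theorem~\ref{T:old} and Proposition~\ref{P:count} give
$\tau(k)\le\binom k2+\sum_{n=3}^{k-1}h_n$. If $k-n\ge2\sqrt k$, then $h_n\le\sqrt{n!\,k!}=O(k!\,k^{-\sqrt k})$ by \eqref{E:CS} and Stirling's
formula. If $k-n=2\sqrt k-s$ with $s\ge0$, then \eqref{E:CS} and \eqref{E:lower} give
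$$h_n\le k!\,k^{-\sqrt k}\exp\Big(\frac{s\log k}2-\frac{cs^3}{2\sqrt k}+O(1)\Big).$$
The maximum of the exponent over $s\ge0$ is $O(k^{1/4}\log^{3/2}k)$. We have proved:

\begin{thm}\label{T:main}
The maximal number of algebraically independent finite type link homotopy invariants of links with $k$ components is
$$\tau(k)=k!\;k^{-\sqrt k}\exp\Big(O\big(k^{1/4}\log^{3/2}k\big)\Big).$$
For all large $k$, there is a nontrivial diagram in $B^h(k)$ with a component of degree at least $k-2\sqrt k-k^{1/6}\log k-2$.
\end{thm}

{\sc Remark:} For string links the corresponding number is $\dim T=\sum_n(n-2)!\binom kn$, which is asymptotic to
$e\,(k-2)!$. So closing up a string link divides the number of independent invariants by $k^{(1+o(1))\sqrt k}$.

\section{Questions}\label{S:questions}

\begin{quest}
Is $M(k)=k-(2+o(1))\sqrt k$?
\end{quest}

Theorems~\ref{T:vanish} and~\ref{T:main} place $k-M(k)$ between $k^{1/9-o(1)}$ and $(2+o(1))\sqrt k$. By \eqref{E:CS} and
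\eqref{E:lower}, the trees with fewer than $(2-\epsilon)\sqrt k$ holes contribute an exponentially small fraction of
$\tau(k)$, if they contribute at all. This is why the gap does not affect our count. The matrix $\one$ cannot settle the
question by itself: we saw that $Q_4(l)=0$ for generic $l$ when $k=6$, whereas $h_4=5$.

\begin{quest}
Is $\tau_N=h_N+k+1$ whenever $N\ge3$ and $k\ge2N-1$?
\end{quest}

In this range $b_n=0$ for all $n\le N$, so Proposition~\ref{P:count} gives the inequality $\ge$. By \eqref{E:three},
equality holds for $N=3$ and $k=6,7$.

\begin{quest}
What is an explicit formula for an invariant of links with seven components which involves Milnor invariants of length four, and how
small can its type be?
\end{quest}

Theorem~\ref{T:seven} comes from a count of dimensions, and does not provide one.

\begin{thebibliography}{99}
\bibitem{bdj} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the longest increasing subsequence of
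random permutations, J. Amer. Math. Soc. 12 (1999), 1119--1178.
\bibitem{bn} D. Bar-Natan, Vassiliev homotopy string link invariants, J. Knot Theory Ramifications 4 (1995), 13--32.
\bibitem{bgrt} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston, The \AA rhus integral of rational homology 3-spheres II,
Selecta Math. 8 (2002), 341--371.
\bibitem{dnop} C. W. Davis, M. Nagel, P. Orson and M. Powell, Triple linking numbers and surface systems, arXiv:1709.08478.
\bibitem{fgksw} G. Friedman, N. Gadish, R. Koytcheff, D. Sinha and B. Walter, Bar cohomology of links: beyond Milnor invariants,
arXiv:2609.11009.
\bibitem{fh} J. Friedman and P. Hanlon, On the Betti numbers of chessboard complexes, J. Algebraic Combin. 8 (1998), 193--203.
\bibitem{go} D. H. Gottlieb, A certain class of incidence matrices, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.
\bibitem{hl} N. Habegger and X.-S. Lin, The classification of links up to link-homotopy, J. Amer. Math. Soc. 3 (1990), 389--419.
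\bibitem{hm} N. Habegger and G. Masbaum, The Kontsevich integral and Milnor's invariants, Topology 39 (2000), 1253--1289.
\bibitem{kim} J. H. Kim, On increasing subsequences of random permutations, J. Combin. Theory Ser. A 76 (1996), 148--155.
\bibitem{ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.
\bibitem{km} Y. Kotorii and A. Mizusawa, Implementation of the Habegger--Lin decision algorithm, arXiv:2605.04433.
\bibitem{lin} X.-S. Lin, Finite type link-homotopy invariants, arXiv:math/0012095.
\bibitem{lmr} M. L\"owe, F. Merkl and S. Rolles, Moderate deviations for longest increasing subsequences: the lower tail,
J. Theoret. Probab. 15 (2002), 1031--1047.
\bibitem{mt} B. Mellor and D. Thurston, On the existence of finite type link homotopy invariants, J. Knot Theory Ramifications 10
(2001), 1025--1039.
\bibitem{pv} V. L. Popov and E. B. Vinberg, Invariant theory, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.
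\bibitem{vu} V. H. Vu, Spectral norm of random matrices, Combinatorica 27 (2007), 721--736.
\end{thebibliography}

\end{document}
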